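\documentclass[a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[a4paper]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\coh}{\operatorname{\mathbf{coh}}}
\newcommand{\df}{\operatorname{\mathbf{def}}}
\newcommand{\tr}{\operatorname{\mathbf{tr}}}
\newcommand{\Wex}{\mathbf{Wex}}
\newcommand{\Bf}{\mathbf{BiFun}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

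\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{On traces and the lattice of weakly extriangulated substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baillargeon, Br\"ustle, Gorsky and Hassoun classified the substructures of a weakly extriangulated category $(\A,\bW,\s)$ by the topologizing subcategories of its category of defects. We give a short proof of this theorem from the axioms. Defects are treated as finitely generated submodules of the modules $\bW(-,A)$, and a substructure is recovered as the trace of its defects in these modules.

We also deduce the description of all weakly exact structures on a weakly idempotent complete category, including the existence of the maximal one.
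\end{abstract}

\maketitle

\section{Introduction}

This note is about the correspondence between additive sub-bifunctors of an extension functor and subcategories of \emph{defects}. Buan \cite{Buan} related the closed sub-bifunctors of $\Ext^1$ on a module category to Serre subcategories of a functor category. Ogawa \cite{Og} defined defects for the extriangulated categories of Nakaoka and Palu \cite{NP}, and Enomoto \cite{En} proved that Serre subcategories of defects classify the closed sub-bifunctors in that generality.

Baillargeon, Br\"ustle, Gorsky and Hassoun \cite{BBGH} removed the closedness condition. Their main theorem gives, for every essentially small \emph{weakly extriangulated} category $(\A,\bW,\s)$, a lattice isomorphism
\[
\Bf(\bW)\longrightarrow\Top(\df\bW),\qquad \bF\longmapsto\df\bF,
\]
from the additive sub-bifunctors of $\bW$ to the \emph{topologizing} subcategories of the category of defects. We prove it again, under the same hypotheses, as Theorem \ref{thm:main}.

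The only earlier proof known to us is the one in \cite{BBGH}, which adapts \cite{Og} and \cite{En}. It establishes closure properties of effaceable functors, shows that defects are closed under kernels and cokernels, and identifies the defects with the coherent effaceable functors. It then checks, on diagrams of conflations, that the extensions with defect in a given subcategory are stable under pull-backs, push-outs and sums. Finally it lifts an isomorphism of defects to a morphism of conflations, and factors this morphism through a third conflation.

We replace all these steps by working inside the modules $\bW(-,A)$. The defects are their finitely generated submodules, and such a submodule $M\subseteq\bW(-,A)$ has two properties:
\begin{itemize}
\item it is the kernel of the map $\bW(-,A)\to\bW(-,B)$ induced by some morphism $A\to B$;
\item every map $M\to\bW(-,X)$ is induced by a morphism $A\to X$.
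\end{itemize}
The first property makes $\df\bF$ closed under quotients. The second shows that $\bF(-,A)$ is the \emph{trace} of $\df\bF$ in $\bW(-,A)$. Traces are functorial, so the inverse map takes values in sub-bifunctors automatically. The whole proof consists of Lemmas \ref{lem:divide} and \ref{lem:sub}, Proposition \ref{prop:top} and Theorem \ref{thm:main}, each of which takes a few lines. The only fact it quotes is that coherent modules form an abelian subcategory of all modules, which is already needed to state the theorem.

The ingredients have precedents. Enomoto embeds a defect into $\bW(-,A)$ in the last step of his proof; our contribution is to base the entire argument on this embedding and on the two properties above. These properties come from an exactness statement of \cite{NP} and of Herschend, Liu and Nakaoka \cite{HLN}, whose proof we include. The second one is a relative of the Hilton--Rees theorem \cite{HR} on natural maps between $\Ext$ functors. Taking traces is the classical way to pass from pretorsion classes to preradicals \cite[Chapter VI]{St}. A different use of preradicals, applied to the individual extension groups, appears in \cite{MC}.

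Section \ref{sec:wex} concerns weakly exact structures. It is needed only for the final Corollary \ref{cor:all}, and a reader interested in the main theorem can start with Section \ref{sec:wet}. We study defects in Section \ref{sec:def} and obtain the lattice isomorphisms in Section \ref{sec:lat}.

\section{Weakly exact structures and stable sequences}\label{sec:wex}

\subsection{Definitions}
Let $\A$ be an additive category. By a short exact sequence we mean a kernel-cokernel pair $(i,d)$. The category $\A$ is \emph{weakly idempotent complete} if every retraction has a kernel, or equivalently, if every section has a cokernel.

\begin{definition}\cite{BBGH}
Let $\W$ be a class of short exact sequences $(i,d)$, and call the morphisms $i$ and $d$ occurring in it \emph{admissible monics} and \emph{admissible epics}. Then $\W$ is a \emph{weakly exact structure} if:
\begin{itemize}
\item it is closed under isomorphisms and finite direct sums;
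\item identities are admissible monics and admissible epics;
\item all push-outs of admissible monics exist and are admissible monics, and dually for pull-backs of admissible epics.
\end{itemize}
We write $\Wex(\A)$ for the poset of these structures. The \emph{exact structures} are those in which admissible monics compose and admissible epics compose.
\end{definition}

\begin{definition}\cite{RW,Cr}
A morphism is a \emph{semi-stable cokernel} if all its pull-backs exist and are cokernels. \emph{Semi-stable kernels} are dual. We write $\E_{sta}$ for the class of \emph{stable} sequences, that is, of short exact sequences consisting of a semi-stable kernel and a semi-stable cokernel.
\end{definition}

A semi-stable cokernel $d\colon B\to C$ has a kernel $i$, obtained by pulling back along $0\to C$, and $(i,d)$ is then short exact. Recall also that in a pull-back square one of two parallel arrows has a kernel if and only if the other does, and that the square identifies these kernels.

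\subsection{The maximal structure}
That $\E_{sta}$ is exact in the weakly idempotent complete case is a theorem of Crivei \cite{Cr}, extending one of Sieg and Wegner \cite{SW}. We include a proof so that Corollary \ref{cor:all} does not rest on it. The arguments of this subsection are the usual ones, compare also \cite{Ru}, and we claim no novelty for them.

\begin{lemma}\label{lem:semi}
(a) Semi-stable cokernels are closed under pull-backs, compositions and finite direct sums.

(b) If $\A$ is weakly idempotent complete and $gh$ is a semi-stable cokernel, then so is $g$.
\end{lemma}

\begin{proof}
(a) The first assertion follows by pasting pull-back squares. Let $d_1\colon B\to B'$ and $d_2\colon B'\to C$ be semi-stable cokernels with kernels $i_1\colon A_1\to B$ and $i_2\colon A_2\to B'$. Pulling $d_1$ back along $i_2$ gives a commutative diagram with short exact rows
\begin{equation}\label{eq:comp}
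\vcenter{\xymatrix{
A_1\ar[r]^{j}\ar@{=}[d] & K\ar[r]^{e}\ar[d]^{k} & A_2\ar[d]^{i_2}\\
A_1\ar[r]^{i_1} & B\ar[r]^{d_1} & B'
}}
\end{equation}
in which $k$ is a kernel of $d_2d_1$. If $tk=0$, then $ti_1=0$, so $t=t'd_1$. Now $t'i_2e=0$ and $e$ is epic, so $t'$ factors through $d_2$. Thus the epimorphism $d_2d_1$ is a cokernel of $k$. Each pull-back of $d_2d_1$ exists and is again a composite of two semi-stable cokernels, hence a cokernel. Finally, $d\oplus d'=(d\oplus1)(1\oplus d')$ is a composite of pull-backs of $d$ and $d'$.

(b) Put $d=gh$ and let $i$ be its kernel. We first show that $g$ has a kernel and is a cokernel. Form the pull-back square $dp=gq$; here $q$ is epic. The pair $(1,h)$ defines a section of $p$, so $p$ has a kernel, and therefore $g$ has a kernel $k$. Suppose that $tk=0$. Both $hi$ and $q-hp$ factor through $k$. Hence $th=t'd$ for some $t'$, and
\[
tq=thp=t'dp=t'gq .
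\]
So $t=t'g$, and the epimorphism $g$ is a cokernel of $k$.

This applies to every morphism in place of $g$ through which a semi-stable cokernel factors. Let $c$ have the same target as $g$. Since $d$ factors through $[\,g\ \ {-c}\,]$, the latter has a kernel, so the pull-back $g'$ of $g$ along $c$ exists. The pull-back of $d$ along $c$ factors through $g'$, so $g'$ is a cokernel.
\end{proof}

\begin{theorem}\label{thm:max}
If $\A$ is weakly idempotent complete, then $\E_{sta}$ is an exact structure and contains every weakly exact structure on $\A$.
\end{theorem}

\begin{proof}
The sequences of a weakly exact structure are stable by definition. The class $\E_{sta}$ is closed under isomorphisms and makes identities admissible. It is closed under direct sums by Lemma \ref{lem:semi}(a) and its dual. By duality it remains to treat pull-backs and compositions of admissible epics.

Let $(i',d')$ be a pull-back of a stable sequence $(i,d)$. Then $d'$ is semi-stable. Moreover $i=bi'$ for some $b$, so $i'$ is semi-stable by the dual of Lemma \ref{lem:semi}(b).

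Let $(i_1,d_1)$ and $(i_2,d_2)$ be stable, with the notation of \eqref{eq:comp}. We must show that $k$ is a semi-stable kernel. If $ui_1=vj$, then $(v-uk)j=0$, so $v=uk+we$ for a unique $w$. This says that $\col{1}{0}\colon B\to B\oplus A_2$ and $\col{k}{e}\colon K\to B\oplus A_2$ form a push-out of $i_1$ and $j$. Hence $\col{k}{e}$ is a semi-stable kernel. By the dual of Lemma \ref{lem:semi}, so is $(1\oplus i_2)\col{k}{e}=\col{1}{d_1}k$, and then so is $k$.
\end{proof}

\subsection{Example}
Some hypothesis on $\A$ is needed for a greatest weakly exact structure to exist. Let $\B$ be the category of finite-dimensional representations of the quiver $1\to2$ over a field. Let $\eta\colon S\to P\to T$ be its Auslander--Reiten sequence, and let $\sigma$ be the split sequence with the same ends. Consider the full subcategory
\[
\A=\{(X_1,X_2)\mid \underline{\dim}\,X_1=\underline{\dim}\,X_2,\ (X_1,X_2)\not\cong(P,P)\}\subseteq\B\times\B .
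\]
For $r=1,2$, the short exact sequences whose $r$-th component splits form an exact structure $\E_r$ on $\B\times\B$. The subcategory $\A$ is closed under extensions in $\E_r$. Indeed, suppose that $X\to(P,P)\to Y$ lies in $\E_r$ with $X,Y\in\A$. Then $P\cong X_r\oplus Y_r$ forces $X=0$ or $Y=0$, and the other end term is isomorphic to $(P,P)$, which is impossible. So $\A$ is additive, and both $\E_r$ restrict to exact structures on it \cite[Lemma 10.20]{Bu}.

A weakly exact structure on $\A$ containing both restrictions would contain $(\eta,\sigma)$, $(\sigma,\eta)$ and their Baer sum. Every object of $\B\times\B$ is a summand of an object of $\A$, so pull-backs and push-outs in $\A$ keep their universal property in $\B\times\B$. The Baer sum would therefore be $(\eta,\eta)$, whose middle term is not in $\A$.

In particular $\A$ has no greatest exact structure. This conflicts with the statement for arbitrary additive categories quoted in \cite{BBGH} from \cite[Corollary 2]{Ru}. Neither that statement nor this example is used below.

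\section{Extensions in weakly extriangulated categories}\label{sec:wet}

From now on $\A$ is an essentially small additive category. Let $\bW\colon\A^{op}\times\A\to\mathrm{Ab}$ be an additive bifunctor. For an \emph{extension} $\delta\in\bW(C,A)$ and morphisms $a\colon A\to A'$ and $c\colon C'\to C$, we write
\[
a\delta=\bW(C,a)(\delta),\qquad \delta c=\bW(c,A)(\delta).
\]
These products are associative and distributive. An \emph{additive sub-bifunctor} $\bF$ is a family of subgroups $\bF(C,A)\subseteq\bW(C,A)$ stable under multiplication on both sides. With objectwise intersections and sums, these form a complete lattice $\Bf(\bW)$.

\begin{definition}\cite{HLN,BBGH}
Suppose that $\s$ assigns to each $\delta\in\bW(C,A)$ a sequence $A\xrightarrow{f}B\xrightarrow{g}C$, up to isomorphisms which are the identity on $A$ and $C$. We say that $(f,g)$ \emph{realizes} $\delta$, and call $f$ an \emph{inflation} and $g$ a \emph{deflation} of $\delta$. The triple $(\A,\bW,\s)$ is \emph{weakly extriangulated} if the following axioms hold.
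\begin{itemize}
\item[(R0)] If $(f,g)$ realizes $\delta$, $(f',g')$ realizes $\delta'$ and $a\delta=\delta'c$, then $bf=f'a$ and $g'b=cg$ for some $b$.
\item[(R1)] If $(f,g)$ realizes $\delta$, then $f$ is a weak kernel of $g$, $g$ is a weak cokernel of $f$, and
\[
\delta c=0\iff c\text{ factors through }g,\qquad a\delta=0\iff a\text{ factors through }f.
\]
\item[(R2)] The sequences $A\xrightarrow{1}A\to0$ and $0\to A\xrightarrow{1}A$ realize the zero extensions.
\item[(EA2)] If $(f',g')$ realizes $\mu$ and $(f,g)$ realizes $\mu c$, then there is a morphism $b$ with $bf=f'$ and $g'b=cg$ such that $\big(\col{-g}{b},[\,c\ \ g'\,]\big)$ realizes $f\mu$.
\item[(EA2)$^{op}$] The statement dual to (EA2) holds.
\end{itemize}
\end{definition}

We fix such a triple. Its \emph{substructures} are, by definition, the pairs $(\bF,\s|_\bF)$ with $\bF\in\Bf(\bW)$, so $\Bf(\bW)$ is the lattice of substructures.

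For extriangulated categories the next lemma is part of \cite[Corollary 3.12]{NP}. The proof is a shortened form of that of \cite[Lemma 3.4]{HLN}.

\begin{lemma}\label{lem:divide}
Let $(f,g)$ realize $\delta\in\bW(C,A)$.

(a) An extension $\rho\in\bW(X,A)$ satisfies $f\rho=0$ if and only if $\rho=\delta c$ for some $c\colon X\to C$.

(b) An extension $\rho\in\bW(C,X)$ satisfies $\rho g=0$ if and only if $\rho=a\delta$ for some $a\colon A\to X$.
\end{lemma}

\begin{proof}
The axioms are self-dual, so it suffices to prove (a). One implication holds because $f\delta=0$ by (R1). Suppose that $f\rho=0$. Let $i,j$ be the inclusions of $C,X$ into $C\oplus X$. Let $\mu\in\bW(C\oplus X,A)$ be the extension with $\mu i=\delta$ and $\mu j=\rho$, and let $g'$ be a deflation of $\mu$. By (EA2), $[\,i\ \ g'\,]$ is a deflation of $f\mu$. Since $(f\mu)j=0$, axiom (R1) gives $j=ic+g'y$ for some $c$ and $y$. As $\mu g'=0$, we get $\rho=\mu j=\delta c$.
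\end{proof}

\section{Defects as submodules}\label{sec:def}

Let $\Mod\A$ be the category of additive functors $\A^{op}\to\mathrm{Ab}$, which we call modules. A module is \emph{finitely generated} if it is a quotient of some $\Hom(-,C)$, that is, if it is generated by one element. It is \emph{coherent} if it is finitely generated and all its finitely generated submodules are finitely presented. The category $\coh(\A)$ of coherent modules is closed under kernels, cokernels and extensions in $\Mod\A$ \cite[Proposition 1.5]{He}. So it is abelian, the subobjects of $M$ in it are the finitely generated submodules $N\subseteq M$, and the quotient objects are the corresponding modules $M/N$.

\begin{definition}\cite{Og,BBGH}
The \emph{defect} of an extension with deflation $g$ is the cokernel of $\Hom(-,g)$ in $\Mod\A$. For $\bF\in\Bf(\bW)$, we write $\df\bF$ for the full subcategory of modules isomorphic to defects of extensions in $\bF$.

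A full subcategory of $\coh(\A)$ is \emph{topologizing} if it contains $0$ and is closed under isomorphisms, finite direct sums, subobjects and quotient objects in $\coh(\A)$. Those contained in $\df\bW$ form the poset $\Top(\df\bW)$ of topologizing subcategories of $\df\bW$.
\end{definition}

For $\delta\in\bW(C,A)$, denote by $\delta\A$ the submodule of $\bW(-,A)$ generated by $\delta$. It is the image of the map $\Hom(-,C)\to\bW(-,A)$, $c\mapsto\delta c$, so by (R1) it is isomorphic to the defect of $\delta$. Therefore:
\begin{center}
\emph{up to isomorphism, $\df\bF$ consists of the finitely generated submodules\\ of the modules $\bF(-,A)$, for $A\in\A$.}
\end{center}

\begin{lemma}\label{lem:sub}
Let $M$ be a finitely generated submodule of $\bW(-,A)$.

(a) $M$ is coherent.

(b) $M$ is the kernel of left multiplication $\bW(-,A)\to\bW(-,B)$ by some $f\colon A\to B$.

(c) Every morphism $\varphi\colon M\to\bW(-,X)$ is left multiplication by some $a\colon A\to X$.
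\end{lemma}

\begin{proof}
All finitely generated submodules of $M$ are defects, hence finitely presented. This proves (a). Write $M=\delta\A$ and let $(f,g)$ realize $\delta$. Then (b) is Lemma \ref{lem:divide}(a). For (c), we have $\varphi(\delta)g=\varphi(\delta g)=0$, so $\varphi(\delta)=a\delta$ by Lemma \ref{lem:divide}(b). Hence $\varphi(\delta c)=a\delta c$ for all $c$.
\end{proof}

\begin{proposition}\label{prop:top}
For every $\bF\in\Bf(\bW)$, the category $\df\bF$ is topologizing in $\coh(\A)$.
\end{proposition}

\begin{proof}
It contains $0$, and it lies in $\coh(\A)$ by Lemma \ref{lem:sub}(a). It is closed under direct sums because $\bF(-,A)\oplus\bF(-,A')\cong\bF(-,A\oplus A')$. Let $N\subseteq M$ be finitely generated submodules of $\bF(-,A)$. Then $N\in\df\bF$. By Lemma \ref{lem:sub}(b), $N$ is the kernel of multiplication by some $f\colon A\to B$. So $M/N\cong fM\subseteq\bF(-,B)$ lies in $\df\bF$ as well.
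\end{proof}

\section{The lattice isomorphisms}\label{sec:lat}

\subsection{From topologizing subcategories to sub-bifunctors}

\begin{definition}
The \emph{trace} of $\T\in\Top(\df\bW)$ is given by the submodules
\[
(\tr\T)(-,A)=\sum_{\substack{M\in\T\\ \varphi\colon M\to\bW(-,A)}}\im\varphi\ \subseteq\ \bW(-,A).
\]
\end{definition}

Left multiplication by $a\colon A\to A'$ is a morphism of modules, so it maps $(\tr\T)(-,A)$ into $(\tr\T)(-,A')$. Thus $\tr\T$ is an additive sub-bifunctor of $\bW$.

\begin{theorem}\label{thm:main}
Let $(\A,\bW,\s)$ be an essentially small weakly extriangulated category. Then
\[
\df\colon\Bf(\bW)\longrightarrow\Top(\df\bW)\qquad\text{and}\qquad\tr\colon\Top(\df\bW)\longrightarrow\Bf(\bW)
\]
are mutually inverse isomorphisms of complete lattices.
\end{theorem}

\begin{proof}
Both maps preserve inclusions and $\Bf(\bW)$ is a complete lattice, so it is enough to show that they are mutually inverse.

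\emph{We have $\tr\df\bF=\bF$.} Every $\delta$ in $\bF$ lies in $\delta\A\in\df\bF$, hence in the trace. Conversely, let $M\subseteq\bF(-,A)$ be finitely generated. By Lemma \ref{lem:sub}(c), the image of any morphism $M\to\bW(-,X)$ has the form $aM$, and so is contained in $\bF(-,X)$.

\emph{We have $\df\tr\T=\T$.} Every $M\in\T$ is a defect, so it embeds into some $\bW(-,A)$. The image lies in the trace, whence $M\in\df\tr\T$. Conversely, a finitely generated submodule $N$ of $(\tr\T)(-,A)$ lies in a finite sum of images of objects of $\T$. As $\T$ is closed under finite direct sums, $N\subseteq\im\varphi$ for a single $\varphi\colon M\to\bW(-,A)$ with $M\in\T$. Both $N$ and $\im\varphi$ are coherent by Lemma \ref{lem:sub}(a). So $N$ is a subquotient of $M$ in $\coh(\A)$, and $N\in\T$.
\end{proof}

\subsection{Closed sub-bifunctors}
Enomoto's theorem \cite[Theorem B]{En} follows by restriction. Call $\bF$ \emph{closed} if the deflations of its extensions, the \emph{$\bF$-deflations}, are closed under composition.

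\begin{cor}
Assume that $\bW$ is closed, as it is in an extriangulated category. Then $\bF\in\Bf(\bW)$ is closed if and only if $\df\bF$ is closed under extensions in $\coh(\A)$.
\end{cor}

\begin{proof}
Let $\bF$ be closed, and let $L\subseteq M$ be coherent modules with $L,M/L\in\df\bF$. Elements of $L$ and of $M/L$ can be viewed as extensions in $\bF$, so each is annihilated by an $\bF$-deflation. For a generator $m$ of $M$ we thus find $\bF$-deflations $g,g'$ with $mg$ in $L$ and $mgg'=0$. Then $M$ is a quotient of the defect given by the $\bF$-deflation $gg'$, so $M\in\df\bF$.

Conversely, let $\df\bF$ be closed under extensions and let $g,g'$ be composable $\bF$-deflations. Then $gg'$ is a deflation of some $\delta$ in $\bW$. The coherent modules $\delta g\A$ and $\delta\A/\delta g\A$ are quotients of the defects given by $g'$ and by $g$, respectively. Hence $\delta\A\in\df\bF$, and $\delta$ lies in $\tr\df\bF=\bF$.
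\end{proof}

\subsection{The lattice of all weakly exact structures}
Let $\A$ be weakly idempotent complete, and let $\bE_{max}$ be the functor $\Ext^1$ of the exact structure $\E_{sta}$ from Theorem \ref{thm:max}. We use the standard fact that an essentially small exact category, with each class in $\Ext^1$ realized by its own sequences, satisfies the axioms of Section \ref{sec:wet}; see \cite[Example 2.13]{NP} and \cite[Proposition 4.3]{HLN}. We arrive at the concluding result of \cite{BBGH}. Its first isomorphism is the classical dictionary of relative homological algebra, see \cite{DRSS}.

\begin{cor}\label{cor:all}
For an essentially small, weakly idempotent complete additive category $\A$, there are isomorphisms of complete lattices
\[
\Wex(\A)\ \cong\ \Bf(\bE_{max})\ \cong\ \Top(\df\bE_{max}).
\]
Suppose moreover that every object is a summand of a finite power of an object $X$, as happens when $\A$ is additively finite, Hom-finite and Krull--Schmidt. Then these lattices are also isomorphic to the lattice of $\End(X)$-sub-bimodules of $\bE_{max}(X,X)$.
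\end{cor}

\begin{proof}
By Theorem \ref{thm:max}, a weakly exact structure $\W$ is contained in $\E_{sta}$, so it is determined by the classes of its sequences in $\bE_{max}$. These classes include the zero classes, since a split sequence is the direct sum of $A\xrightarrow{1}A\to0$ and $0\to C\xrightarrow{1}C$. They are stable under $\delta\mapsto a\delta c$ and under the Baer sum $\delta+\delta'=[\,1\ \ 1\,](\delta\oplus\delta')\col{1}{1}$. So they form an additive sub-bifunctor.

Conversely, the sequences whose classes lie in an additive sub-bifunctor include the split ones and are closed under isomorphisms, push-outs and pull-backs. They are closed under direct sums because
\[
\delta\oplus\delta'=\col{1}{0}\delta\,[\,1\ \ 0\,]+\col{0}{1}\delta'\,[\,0\ \ 1\,].
\]
This gives the first isomorphism, and the second is Theorem \ref{thm:main}.

For a sub-bimodule $N\subseteq\bE_{max}(X,X)$, put
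\[
\bF_N(C,A)=\{\delta\in\bE_{max}(C,A)\mid a\delta c\in N\text{ for all }a\colon A\to X,\ c\colon X\to C\}.
\]
This is an additive sub-bifunctor with $\bF_N(X,X)=N$. If $N=\bF(X,X)$, then $\bF\subseteq\bF_N$. For the reverse inclusion, write $1_A=\sum_r u_ra_r$ and $1_C=\sum_s c_sv_s$ as finite sums of morphisms factoring through $X$. Every $\delta\in\bF_N(C,A)$ equals $\sum_{r,s}u_r(a_r\delta c_s)v_s$, and so lies in $\bF$. Hence the order-preserving maps $\bF\mapsto\bF(X,X)$ and $N\mapsto\bF_N$ are mutually inverse.
\end{proof}

\end{document}
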